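\documentclass[12pt,leqno,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\e}{\varepsilon}
\renewcommand{\l}{\lambda}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\E}{{\bf E}}
\renewcommand{\P}{{\bf P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Bernoulli convolutions]%
{A short proof of absolute continuity for Bernoulli convolutions with algebraic parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Varj\'u's theorem that a Bernoulli convolution
has a density in $L\log L$ when its parameter is algebraic and close enough to $1$
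in terms of its Mahler measure.
\end{abstract}

\maketitle

\section{Introduction}\label{sc:intro}

Fix $\l,p\in(0,1)$, and let $\xi_j$, $j\in\Z$, be independent random signs, each equal to $1$
with probability $p$ and to $-1$ otherwise.
The law of $X=\sum_{j\ge0}\xi_j\l^j$ is called the Bernoulli convolution $\mu_{\l,p}$.

Our aim is to give a simple proof of the following result of Varj\'u \cite[Theorem 1]{Var}.

\begin{thm}\label{th:main}
Given $\e>0$ and $p\in(0,1)$, one can find $c>0$ with the following property.
If $\l\in(0,1)$ is algebraic and
\[
\l>1-c\min(\log M_\l,(\log M_\l)^{-1-\e}),
\]
then $\mu_{\l,p}$ is absolutely continuous and its density belongs to $L\log L$.
\end{thm}

Here $L\log L$ is the class of functions $f$ with $\int|f|\log(|f|+2)\,dx<\infty$, and
\[
M_\l=|a_d|\prod_{j=1}^d\max(1,|z_j|)
\]
is the Mahler measure of $\l$, where $a_d(x-z_1)\cdots(x-z_d)$ is its minimal polynomial over $\Z$.
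The constant term of this polynomial is a non-zero integer, so $M_\l\ge\l^{-1}>1$.
Our logarithms are natural. Those in \cite{Var} are in base $2$, which affects only the value of $c$.

Theorem \ref{th:main} will be deduced from the following explicit statement.

\begin{thm}\label{th:explicit}
Let $p\in(0,1)$, let $\l\in(0,1)$ be algebraic, and put
\begin{equation}\label{eq:hL}
h=2p(1-p)(1-M_\l^{-2}),\qquad L=\log(100\,h^{-1}\log M_\l).
\end{equation}
If $\log\l^{-1}\le h/(200L^2)$, then $\mu_{\l,p}$ is absolutely continuous and its density belongs to $L\log L$.
\end{thm}

Up to the value of the constant, this is the range of parameters reached by Kittle and Kogler \cite{KK-abs}.
The contribution of this paper is the proof.
It occupies Sections \ref{sc:entropy}--\ref{sc:proof} and uses no earlier result on Bernoulli convolutions.

\subsection{Background}\label{sc:history}

We take $p=1/2$ in this discussion.
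Erd\H os \cite{Erd} found that $\mu_{\l,p}$ is singular if $\l^{-1}\in(1,2)$ is a Pisot number.
By Solomyak \cite{Sol}, it is absolutely continuous for almost every $\l\in(1/2,1)$.
Shmerkin \cite{Shm}, building on Hochman \cite{Hoc}, showed that the exceptions form a set of Hausdorff dimension $0$.
These two results give no explicit parameters.
Before \cite{Var}, the known explicit examples were essentially those of Garsia \cite{Gar}, which have Mahler measure $2$.

Varj\'u's proof of Theorem \ref{th:main} rests on two theorems about the growth of entropy under convolution,
one for high entropy and one for low entropy.
It also uses the bound
\begin{equation}\label{eq:BV}
H\Big(\sum_{j=0}^{n-1}\xi_j\l^j\Big)\ge c\min(1,\log M_\l)\cdot n
\end{equation}
for Shannon entropy, which is the main theorem of Breuillard and Varj\'u \cite{BV}.

Kittle \cite{Kit-sep} replaced entropy between scales by a quantity called detail, and found further examples.
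In \cite{Kit-Fur} he initiated the variance summation method.
Kittle and Kogler \cite{KK-abs} developed this method for general self-similar measures.
Combining it with \eqref{eq:BV}, they proved absolute continuity for
\[
\l>1-c\min(\log M_\l,(\log\log M_\l)^{-2}).
\]
Very recently \cite{KK-Lp}, they showed that every absolutely continuous self-similar measure has a density in $L^q$ for some $q>1$.
So \cite{KK-abs} and \cite{KK-Lp} together give a second proof of Theorem \ref{th:main}.

The closest work to ours is the simplified form of variance summation in \cite[Section 3]{KK-Lp}.
It yields continuous densities under a hypothesis that also involves the degree of $\l$.
To pass from variance to smoothness, that argument splits the summands into groups,
applies a concentration estimate and the Berry--Esseen theorem in each group,
multiplies the resulting bounds using detail of higher order, and then integrates to return to ordinary detail.

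\subsection{The strategy of the proof}\label{sc:strategy}

Let $Y$ be a bounded random variable, let $Z$ be an independent standard Gaussian, and let $s>0$.
We measure the variance of $Y$ at scale $s$ by
\[
V(Y;s):=s^{-2}\,\E\big[\Var(Y\mid Y+sZ)\big].
\]
Note that $V(rY;rs)=V(Y;s)$ for $r>0$.
The following inequality takes the place of the convolution theorems of \cite{Var}
and of the chain of steps from \cite{KK-Lp} described above.

\begin{thm}\label{th:convolution}
Let $\psi$ be a Schwartz function whose Fourier transform vanishes outside $\{1\le|t|\le2\}$.
Let $Y_1,\ldots,Y_k$ be independent bounded random variables, let $\mu$ be the law of their sum, and let $0<s\le1$.
Then
\[
\|\mu*\psi\|_1^4\le Ck\exp\Big(-\frac{2s^2}{3}\sum_{j=1}^k\big(V(Y_j;s)-12e^{-1/(4s^2)}\big)\Big),
\]
where $C$ depends only on $\psi$.
\end{thm}

To prove it, we condition on a noisy observation of each $Y_j$.
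The mean square of the conditional characteristic function of the sum is then exactly a product,
and Plancherel's theorem gives an exponentially small bound in $L^2$.
The conditional law lives essentially on an interval of length $O(\sqrt k)$,
so the Cauchy--Schwarz inequality turns this into a bound in $L^1$.
This last step is the usual proof of Carlson's inequality \cite{Car}.

We apply Theorem \ref{th:convolution} to blocks of consecutive terms in the series for $\l^{-N}X$.
A block of length $n$ has entropy at least $hn$, and its values are separated by roughly $M_\l^{-n}$ times its largest term.
These two facts force it to have variance at many scales.
By self-similarity, we find disjoint blocks of length $n$ whose variances at one fixed scale add up to a constant multiple of $h/\log\l^{-1}$.
Letting $n$ run through a geometric progression, we accumulate a large multiple of $\log N$.
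Hence the $N$-th Littlewood--Paley piece of $\mu_{\l,p}$ has $L^1$ norm $O(N^{-5/2})$, and the theorem follows by summation.

This use of blocks is not new.
Playing entropy against separation in rescaled blocks comes from \cite{Hoc,Var}.
Converting entropy to conditional variance and adding it up over blocks of many lengths is the idea of \cite{Kit-Fur,KK-abs}.
For the conversion we use the Gaussian-smoothed entropy of \cite{BV}
and the incremental channel argument of Guo, Shamai and Verd\'u \cite{GSV}.

Besides Theorem \ref{th:convolution}, the ingredient that we have not found in the literature is Proposition \ref{pr:entropy}.
It proves \eqref{eq:BV} in half a page by an orthogonal projection, in the spirit of classical linear prediction.

\subsection{Examples}\label{sc:explicit}

Suppose that $1/4\le p\le3/4$.

If $\l=1-1/q$ for an integer $q\ge10^5$, then $M_\l=q$, $h\ge0.37$ and $L\le\log(300\log q)$.
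Moreover, $\log\l^{-1}\le1/(q-1)$ and $200L^2\le0.37(q-1)$, so Theorem \ref{th:explicit} applies.
The explicit condition in \cite{Var} requires $q>10^{37}$.
For $p=1/2$, a better range, $q\ge588$, is given in \cite{KK-Lp}.

If $\l=2^{-1/k}$, then $M_\l=2$, $h\ge9/32$ and $L<5.6$. Thus the theorem applies to all integers $k\ge2\cdot10^4$.

\subsection{Notation}

The letters $Z,Z',Z_1,Z_2,\ldots$ stand for standard Gaussian variables, independent of each other and of the variables to which they are added.
We write $\wh\nu(t)=\int e^{itx}d\nu(x)$.
The constants $C$ may change from line to line.

\subsection{The organization of this paper}

Section \ref{sc:entropy} relates entropy to the quantity $V$.
Section \ref{sc:finite} contains the two arithmetic estimates.
Theorem \ref{th:convolution} is proved in Section \ref{sc:convolution},
and Theorems \ref{th:explicit} and \ref{th:main} in Section \ref{sc:proof}.

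\section{Basic properties of entropy}\label{sc:entropy}

We write $H(Y)$ for Shannon entropy and $I(Y;W)$ for mutual information.
We need four textbook facts, for which we refer to \cite{CT}:
the chain rule, the data processing inequality,
the fact that the Gaussian has the largest differential entropy among laws of a given variance,
and Pinsker's inequality
\begin{equation}\label{eq:Pinsker}
q\log\frac qp+(1-q)\log\frac{1-q}{1-p}\ge2(q-p)^2\qquad(0\le q\le1).
\end{equation}

If $Y$ takes finitely many values, we define its entropy at scale $s$ by
\[
H(Y;s):=I(Y;Y+sZ).
\]
This equals the differential entropy of $Y+sZ$ minus that of $sZ$.

\begin{lem}\label{lm:scale}
Let $Y$ take finitely many values, and let $s>0$ and $\l\in(0,1)$.
\begin{enumerate}
\item[(a)] We have $H(Y;s)\le\frac12\log(1+s^{-2}\Var Y)$.
\item[(b)] If distinct values of $Y$ are at distance at least $s$, then $H(Y;s)\ge H(Y)-C$ for an absolute constant $C$.
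\item[(c)] We have $H(Y;\l s)-H(Y;s)\le\frac12(\l^{-2}-1)V(Y;s)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), compare $Y+sZ$ with a Gaussian of the same variance.

For (b), note that $Y+sZ$ and $\lfloor Z\rfloor$ together confine $Y$ to a half-open interval of length $s$, so they determine $Y$.
Hence
\[
H(Y)-H(Y;s)=H(Y\mid Y+sZ)\le H(\lfloor Z\rfloor)<\infty.
\]

For (c), put $W=Y+sZ$ and $W'=Y+rZ'$, where $r^{-2}=(\l^{-2}-1)s^{-2}$.
Then $\l^2W+(1-\l^2)W'$ is the sum of $Y$ and an independent centred Gaussian of variance $\l^4s^2+(1-\l^2)^2r^2=\l^2s^2$.
By data processing and the chain rule,
\[
H(Y;\l s)\le I(Y;W,W')=H(Y;s)+I(Y;W'\mid W).
\]
Applying (a) to the conditional law of $Y$ given $W$, and using $\log(1+x)\le x$,
we bound the last term by $\frac12r^{-2}\E[\Var(Y\mid W)]$. This is the claim.
\end{proof}

\section{Separation and entropy of finite sums}\label{sc:finite}

In this section $\l\in(0,1)$ is algebraic of degree $d$, and we study the sums
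\[
X_n:=\sum_{j=0}^{n-1}\xi_j\l^j.
\]
We start with a crude form of Garsia's estimate \cite[Lemma 1.51]{Gar}.

\begin{lem}\label{lm:separation}
Distinct values of $X_n$ are at distance at least $n^{-d}M_\l^{-n}$.
\end{lem}

\begin{proof}
The difference of two such values is $2P(\l)\ne0$, where $P$ has degree less than $n$ and coefficients in $\{-1,0,1\}$.
The resultant $a_d^{\deg P}\prod_jP(z_j)$ of $P$ and the minimal polynomial of $\l$ is a non-zero integer.
Using $|P(z_j)|\le n\max(1,|z_j|)^n$ for $z_j\neq\l$, we get $1\le|P(\l)|\,n^dM_\l^n$.
\end{proof}

For the entropy bound, we equip real polynomials with the Euclidean inner product of their coefficient vectors.
We use Landau's inequality \cite[Lemma 1.6.7]{BG}: if $P=b\prod_j(x-w_j)$, then $|b|\prod_j\max(1,|w_j|)\le\|P\|$.

\begin{prp}\label{pr:entropy}
For all $n$, we have $H(X_n)\ge hn$, where $h$ is as in \eqref{eq:hL}.
\end{prp}

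\begin{proof}
Since $H(X_{n+1}\mid\xi_n)=H(X_n)$, we have $H(X_{n+1})-H(X_n)=I(\xi_n;X_{n+1})$.
It suffices to show that this is at least $h$ for all $n\ge0$.
We do so by finding a linear form in the signs that is determined by $X_{n+1}$ and correlates with $\xi_n$.

Consider the polynomials of degree at most $n$ with coefficients in $\{-1,0,1\}$ that vanish at $\l$, and let $E$ be their real span.
Write $x^n=P+U$, where $P\in E$ and $U=\sum_{j=0}^nu_jx^j$ is orthogonal to $E$.

We claim that $\|P\|\le M_\l^{-1}$.
We may assume that $P\ne0$. Then $E\neq\{0\}$, so $\l$ is an algebraic integer and $|a_d|=1$.
The polynomial $P$ vanishes at all conjugates of $\l$, and its leading coefficient is $\langle P,x^n\rangle=\|P\|^2$.
Landau's inequality gives $\|P\|^2M_\l\le\|P\|$, as claimed.
Therefore
\[
u_n=\langle U,x^n\rangle=\|U\|^2=1-\|P\|^2\ge1-M_\l^{-2}.
\]

Put $S=\sum_{j=0}^nu_j\xi_j$.
If two sequences of signs give the same value of $X_{n+1}$, then their difference lies in $E$, so they give the same value of $S$.
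Thus $S$ is a function of $X_{n+1}$.
Writing $q=\P(\xi_n=1\mid X_{n+1})$ and using $u_n=\|U\|^2$, we obtain
\[
4p(1-p)\|U\|^2=\Var S=\Cov(\xi_n,S)=2\Cov(q,S)\le2\sqrt{\Var q\cdot\Var S}.
\]
Hence $\Var q\ge p(1-p)\|U\|^2\ge h/2$.
Finally, $I(\xi_n;X_{n+1})$ is the expectation of the left hand side of \eqref{eq:Pinsker}, and $\E q=p$.
So $I(\xi_n;X_{n+1})\ge2\Var q\ge h$.
\end{proof}

\section{Smoothness of convolutions}\label{sc:convolution}

In this section we prove Theorem \ref{th:convolution}. Constants depend only on $\psi$.

Put $W_j=Y_j+sZ_j$, and let $\nu_j$ be the conditional law of $Y_j$ given $W_j$.
The $\nu_j$ are independent random measures.
Their convolution $\nu=\nu_1*\cdots*\nu_k$ is the conditional law of $Y=\sum Y_j$ given $W_1,\ldots,W_k$.
We first look at a single factor.

\begin{lem}\label{lm:one-factor}
For $1\le|t|\le2$, we have
\[
\E|\wh\nu_j(t)|^2\le1-\frac{2s^2}{3}\big(V(Y_j;s)-12e^{-1/(4s^2)}\big).
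\]
\end{lem}

\begin{proof}
Let $\wt Y_j$ be a conditionally independent copy of $Y_j$ given $W_j$, and put $D=Y_j-\wt Y_j$.
Then
\[
\E|\wh\nu_j(t)|^2=\E\cos(tD),\qquad\E D^2=2s^2V(Y_j;s).
\]

The pairs $(Y_j,W_j)$ and $(\wt Y_j,W_j)$ have the same law, so $\wt Z_j=(W_j-\wt Y_j)/s$ is a standard Gaussian.
We have $|D|=s|\wt Z_j-Z_j|\le2s\max(|Z_j|,|\wt Z_j|)$.
Using $\E[Z^2e^{Z^2/4}]=2^{3/2}<3$, we get
\[
\E[D^2\one_{|D|>2}]\le8s^2\,\E[Z^2\one_{|Z|>1/s}]\le24s^2e^{-1/(4s^2)}.
\]

If $|D|\le2$, then $|D|\le|tD|\le2\pi-|D|$, so $\cos(tD)\le\cos D\le1-D^2/3$.
Hence $\E\cos(tD)\le1-\frac13\E[D^2\one_{|D|\le2}]$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:convolution}]
Denote by $\delta$ the exponential in the statement, and put $F=\nu*\psi$, so that $\mu*\psi=\E F$.
By Plancherel's theorem, independence, Lemma \ref{lm:one-factor} and $1-x\le e^{-x}$,
\begin{equation}\label{eq:L2}
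\E\int|F|^2dx=\frac1{2\pi}\int|\wh\psi(t)|^2\prod_{j=1}^k\E|\wh\nu_j(t)|^2\,dt\le C\delta.
\end{equation}

Next we show that $F$ is concentrated near $W=\sum W_j$.
By Jensen's inequality, $|F(x)|^2\le\E\big[|\psi(x-Y)|^2\mid W_1,\ldots,W_k\big]$.
Since $Y-W=-s\sum Z_j$ has mean $0$ and variance $ks^2\le k$, we obtain
\begin{equation}\label{eq:moment}
\E\int(x-W)^2|F(x)|^2dx\le\E\int(x+Y-W)^2|\psi(x)|^2dx\le Ck.
\end{equation}

For every $R>0$, the Cauchy--Schwarz inequality gives
\[
\|F\|_1^2\le\frac\pi R\int\big(R^2+(x-W)^2\big)|F(x)|^2dx.
\]
By \eqref{eq:L2} and \eqref{eq:moment}, we have $\|\mu*\psi\|_1^2\le\E\|F\|_1^2\le C(R\delta+k/R)$.
We conclude by taking $R=(k/\delta)^{1/2}$.
\end{proof}

\section{Absolute continuity of Bernoulli convolutions}\label{sc:proof}

We now assume the hypothesis of Theorem \ref{th:explicit}.
Constants may depend on $\l$ and $p$, but not on the integers $n$ and $N$ below.
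We put
\[
\chi=\log\l^{-1},\qquad T=h/\chi,\qquad K=h^{-1}\log M_\l.
\]
Thus $L=\log(100K)$, and the hypothesis reads $T\ge200L^2$.
Since $h\le\frac12(1-M_\l^{-2})\le\min(\frac12,\log M_\l)$, we have $K\ge1$, $T>4000$ and $\chi<1/8000$.

We also fix the parameters
\[
s=\frac1{2\sqrt L},\qquad a=\lfloor T/2\rfloor,\qquad b=\lfloor KT\rfloor+1,\qquad Q=\lceil3K\rceil.
\]
They satisfy
\begin{equation}\label{eq:parameters}
\begin{gathered}
a\chi\le h/2,\qquad b\chi>\log M_\l,\qquad 0<b-a\le KT,\\
b\le Q(a-1),\qquad\log Q\le L.
\end{gathered}
\end{equation}

For a finite set $J\subset\Z$, we write $X^J=\sum_{i\in J}\xi_i\l^{-i}$.

\subsection{Blocks of a given length}

The next statement combines the results of Sections \ref{sc:entropy} and \ref{sc:finite}.

\begin{prp}\label{pr:blocks}
For every sufficiently large $n$, there are $b-a$ pairwise disjoint non-empty sets of integers $J\subset((a-1)n,bn)$ such that
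\[
\sum_JV(X^J;s)\ge0.46\,T.
\]
\end{prp}

\begin{proof}
Since $b\chi>\log M_\l$, we have $\l^{bn}s\le n^{-d}M_\l^{-n}$ for large $n$.
Then Lemma \ref{lm:separation}, Lemma \ref{lm:scale}(b) and Proposition \ref{pr:entropy} give
\[
H(X_n;\l^{bn}s)\ge hn-C.
\]
The variance of $X_n$ is bounded, so Lemma \ref{lm:scale}(a) gives
\[
H(X_n;\l^{an}s)\le an\chi+C\le hn/2+C.
\]
We subtract, and apply Lemma \ref{lm:scale}(c) at each of the scales $\l^ms$ in between.
As $\frac12(\l^{-2}-1)\le1.05\chi$, we find for large $n$ that
\[
\sum_{m=an}^{bn-1}V(X_n;\l^ms)\ge\frac{hn/2-C}{1.05\chi}\ge0.46\,Tn.
\]

Some residue class modulo $n$ contributes at least $0.46\,T$ to this sum.
The $b-a$ values of $m$ in that class give disjoint sets $J=(m-n,m]\cap\Z$ contained in $((a-1)n,bn)$.
For each of them, $X^J$ has the same law as $\l^{-m}X_n$, so $V(X^J;s)=V(X_n;\l^ms)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:explicit}}

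Fix an even Schwartz function $\varphi$ such that $\wh\varphi$ equals $1$ on $[-3/2,3/2]$ and vanishes outside $[-2,2]$.
Put $\varphi_N(x)=\l^{-N}\varphi(\l^{-N}x)$ and $\psi=\varphi_0-\varphi_{-1}$.
Since $\l\ge2/3$, the function $\wh\psi(t)=\wh\varphi(t)-\wh\varphi(t/\l)$ vanishes outside $\{1\le|t|\le2\}$.
Define
\[
f_0=\mu_{\l,p}*\varphi_0,\qquad f_N=\mu_{\l,p}*(\varphi_N-\varphi_{N-1})\quad(N\ge1).
\]
Clearly $\|f_N\|_\infty\le C\l^{-N}$. We claim that
\begin{equation}\label{eq:decay}
\|f_N\|_1\le CN^{-5/2}\qquad(N\ge1).
\end{equation}

We may assume that $N$ is large.
By scaling, $\|f_N\|_1=\|\mu_N*\psi\|_1$, where $\mu_N$ is the law of $\l^{-N}X$, that is, of $\sum_{i\le N}\xi_i\l^{-i}$.
We apply Proposition \ref{pr:blocks} for each $n=Q^\ell$, $\ell\in\Z_{>0}$, that is large enough and satisfies $bn\le N$.
There are at least $\log N/\log Q-C$ such values of $n$.
Since $b\le Q(a-1)$, the corresponding intervals $((a-1)n,bn)$ are disjoint.
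Altogether, we obtain at most $N$ disjoint sets $J\subset\{1,\ldots,N\}$.

Let $\mu$ be the law of the sum of the independent variables $X^J$.
Then $\mu_N$ is the convolution of $\mu$ with a probability measure, so $\|f_N\|_1\le\|\mu*\psi\|_1$.
We have $2s^2/3=1/(6L)$ and $e^{-1/(4s^2)}=1/(100K)$.
By \eqref{eq:parameters}, the sets belonging to one value of $n$ satisfy
\[
\frac{2s^2}3\sum_J\big(V(X^J;s)-12e^{-1/(4s^2)}\big)
\ge\frac{0.46\,T-0.12\,T}{6L}\ge11L\ge11\log Q.
\]
We add these inequalities over all values of $n$.
Theorem \ref{th:convolution} then gives $\|f_N\|_1^4\le CN\cdot N^{-11}$, which is \eqref{eq:decay}.

It follows that $\sum f_N$ converges in $L^1$ to some function $f$.
The partial sums $\mu_{\l,p}*\varphi_N$ converge to $\mu_{\l,p}$ as distributions.
Hence $\mu_{\l,p}$ is absolutely continuous with density $f$.

It remains to bound $\int\Phi(f)\,dx$, where $\Phi(x)=x\log(x+2)$.
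The function $\Phi$ is convex and increasing on $[0,\infty)$, and
$f\le\sum_{N\ge0}2^{-N-1}\cdot2^{N+1}|f_N|$.
By Jensen's inequality and $\|f_N\|_\infty\le C\l^{-N}$,
\[
\int\Phi(f)\,dx\le\sum_{N\ge0}\int|f_N|\log(2^{N+1}|f_N|+2)\,dx\le C\sum_{N\ge0}(N+1)\|f_N\|_1.
\]
This is finite by \eqref{eq:decay}. \qed

\subsection{Proof of Theorem \ref{th:main}}

Let $\l\in(0,1)$ be any algebraic number, let $h$ and $L$ be as in \eqref{eq:hL}, and put $x=\log M_\l$.
Since $1-e^{-2x}\ge\frac12\min(x,1)$, we have
\[
h\ge p(1-p)\min(x,1),\qquad L\le\log\frac{100\max(x,1)}{p(1-p)}.
\]
Hence there are $c_1,c_2\in(0,1)$, depending only on $p$, such that
\[
\frac h{200L^2}\ge c_1\frac{\min(x,1)}{(\log(x+2))^2}\ge c_2\min(x,x^{-1})\ge c_2\min(x,x^{-1-\e}).
\]
If $\l$ satisfies the hypothesis of Theorem \ref{th:main} with $c=c_2/2$, then $\l>1/2$ and
\[
\log\l^{-1}\le2(1-\l)\le\frac h{200L^2}.
\]
Thus Theorem \ref{th:explicit} applies. \qed

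\end{document}
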